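\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\HH}{\mathcal H\kern-5.2pt\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\al}{\alpha}
\newcommand{\tal}{\widetilde\alpha}
\newcommand{\sht}{\mathrm{sht}}
\newcommand{\lng}{\mathrm{lng}}
\newcommand{\Rad}{\operatorname{Rad}}
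\newcommand{\rmk}{\smallskip\noindent{\bf Comment.\ }}

\title[Alcoves and irreducibility]
{Alcoves and irreducibility of the polynomial representation of DAHA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

{\bf Basic notations.}

1) $R\subset\R^n$ is a reduced irreducible root system with simple roots
$\al_1,\dots,\al_n$ and Weyl group $W$; $\nu_\al=(\al,\al)/2$ is $1$ for
short $\al$, and $\nu=\max\nu_\al$. The lattice $B$ lies between the root
lattice $Q$ and the weight lattice, $B_-$ is its antidominant cone, and
$\N=\{1,2,\dots\}$.
\smallskip

2) An affine root $\tal=[\al,\nu_\al j]$, $j\in\Z$, is the function
$z\mapsto(\al,z)+\nu_\al j$, with {\em gradient} $\al$;
$\al_0=[-\vartheta,1]$ for the highest short root $\vartheta$. The alcove
$\fA_0$ is given by $\al_0,\dots,\al_n>0$;
$\widetilde W=W\ltimes Q=\langle s_0,\dots,s_n\rangle$ and
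$\widehat W=W\ltimes B=\Pi\ltimes\widetilde W$, where $\Pi$ is the stabilizer
of $\fA_0$.
\smallskip

3) $q\in\C^*$ is {\em not a root of unity}; its powers are defined by a fixed
$\log q$, and $q_\al=q^{\nu_\al}$. The parameter $t=(t_\sht,t_\lng)$ runs over
the torus with coordinates $t_\sht^{1/2},t_\lng^{1/2}$. We write $t_\al$ for
$t_\sht$ or $t_\lng$ according to the length of $\al$, and $t_i=t_{\al_i}$. For
simply-laced $R$ all roots are short and nothing depends on $t_\lng$.
\smallskip

4) $\V=\C[X_b,\,b\in B]$ is the ring of functions on
$\T=\operatorname{Hom}(B,\C^*)$, and $X_{[b,j]}=X_bq^j$. The group $\widehat W$
acts on $\V$ and $\T$, with $c(X_b)=q^{-(b,c)}X_b$ for $c\in B$. The point
$q^c\in\T$ is given by $X_b(q^c)=q^{(b,c)}$.
\smallskip

5) $t^b=\prod_{\al>0}t_\al^{(b,\al^\vee)/2}$ for $b\in B$, so that
$t^{\al_i}=t_i$ for $i>0$. The point $x_0\in\T$ is given by $X_b(x_0)=t^{-b}$.
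\smallskip

6) A root $\tal$ is {\em singular} at $x\in\T$ if $X_{\tal}(x)=1$, and
{\em critical} at $x$ if $t_\al X_{\tal}(x)=1$. Each $\al\in R$ is the gradient
of at most one root of each kind.
\smallskip

7) A {\em curve} is a closed irreducible algebraic curve in the torus of
parameters. {\em Almost all} means all but countably many.

\setcounter{section}{-1}
\section{Introduction}

We give a short proof of Cherednik's irreducibility theorem
\cite[Main Theorem 12.7]{C4} for the polynomial representation $\V$ of the
double affine Hecke algebra (DAHA). The theorem says that $\V$ is irreducible
whenever the radical $\Rad$ of the evaluation pairing vanishes, except on two
explicit lists of parameters in types $B,C,F,G$. It also says that these
exceptions do occur. We prove both statements, for all reduced irreducible root
systems and all nonzero $t$; see Main Theorem \ref{MAIN}. One boundary value in
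the second list of \cite{C4} has to be removed, as explained in the Comment
after the proof.
\medskip

{\bf Main constructions.}
A proper submodule of $\V$ is an ideal, so it vanishes at some $x\in\T$. We
expand its $\widetilde W$-translates at $x$ and get one ideal of power series
for each alcove. For a suitable alcove this ideal is proper, is stable under
divided differences, and contains certain products of roots. Macdonald's
identity writes the Poincar\'e polynomial of a subsystem $R'\subset R$ as a sum
of divided differences of multiples of exactly these products. The value of
this polynomial therefore lies in a proper ideal, and so it is zero.

On the other hand, $\Rad=0$ implies that the Poincar\'e polynomial of $R$
itself is nonzero. These two facts form Key Lemma \ref{KEY}, and the
exceptional parameters can then be read from the completed Dynkin diagram. The
first list comes from the diagram of $R$ and the second from that of $R^\vee$.

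The Key Lemma needs $q,t_\sht,t_\lng$ to satisfy essentially one multiplicative
relation. A determinant argument reduces the theorem to this case
(Proposition \ref{CURVES}).

\subsection{Earlier proofs}
The proof in \cite{C4} takes place in the generalized $Y$-eigenspaces of $\V$.
It uses non-semisimple Macdonald polynomials, a relative Bruhat ordering, and a
case-by-case study of chains of intertwiners, parts of which are only outlined
there. None of this is needed below, and the simply-laced systems need no case
analysis.

{\em Etingof's theorem.}
Etingof \cite{Et} obtained the first list for the degenerate DAHA. He reduces
the problem to the rational Cherednik algebras of the Borel--de Siebenthal
subsystems, and then quotes the classification of their singular parameters
from \cite{DJO}. The second list has no counterpart in that setting. The idea
that these subsystems explain the exceptions is his, and so is the use of
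Chevalley's theorem in the simply-laced case. We use neither degenerations nor
any earlier irreducibility theorem. The quoted results are the standard facts
(A)--(G) of Section \ref{sec:POL}.

\subsection{Related ideas}
The criterion for $\Rad=0$ and the first exceptional example are from
\cite{C3}; we include proofs. Submodules were described by vanishing conditions
in \cite{Ka,FS}. The regions cut out by critical roots are the {\em clans} of
\cite{VV}. Products of roots modulo invariants are used in \cite{GKM} to decide
whether Hessenberg varieties are empty; see \cite{OY} for the connection with
Cherednik algebras. Passing to a subsystem and to power series follows the
pattern of Lusztig's reduction \cite{L}, and Section \ref{sec:CURVES} is an
argument of Shapovalov type. The use of Macdonald's identity in the Key Lemma
appears to be new.

\section{Polynomial representation}\label{sec:POL}

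\subsection{Definitions}
The algebra $\HH$ acts on $\V$ by the multiplications $X_b$, the group $\Pi$,
and the operators
\begin{equation}\label{DL}
T_i=t_i^{1/2}+t_i^{-1/2}\,\frac{1-t_iX_{\al_i}}{1-X_{\al_i}}\,(s_i-1),
\qquad 0\le i\le n.
\end{equation}
The $T_i$ and $\Pi$ generate the affine Hecke algebra $\cH$, which contains the
commuting elements $Y_a$, $a\in B$. For $b\in B$, let $w_b\in W$ be the
shortest element with $b_-=w_b^{-1}(b)\in B_-$, and put
$$x_b=q^b\,w_b(x_0)=w_b(q^{b_-}x_0).$$
The following facts can be found in \cite{C1,C2,M2}.
\smallskip

(A) The center of $\cH$ consists of the $W$-invariant Laurent polynomials
in $Y$.

(B) There is a partial order on $B$, with finite sets $\{c\mid c\succ b\}$,
such that $Y_a^{-1}(X_b)-X_a(x_b)X_b$ is a combination of the $X_c$ with
$c\succ b$. Thus for generic $t$ there is a unique $Y$-eigenvector
$E_b\in X_b+\sum_{c\succ b}\C X_c$. Its coefficients are rational functions of
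the parameters.

(C) The {\em evaluation pairing} $\{f,g\}=\bigl(f(Y^{-1})g\bigr)(x_0)$ is
symmetric. It satisfies $\{Hf,g\}=\{f,\phi(H)g\}$ for an anti-involution $\phi$
of $\HH$ that exchanges $X_b$ and $Y_b^{-1}$. So its radical $\Rad$ is a proper
submodule.

(D) For $b\in B_-$,
\begin{equation}\label{EVAL}
E_b(x_0)=t^b\prod_{\al>0}\ \prod_{j=1}^{-(b,\al^\vee)}
\frac{1-t_\al t^\al q_\al^j}{1-t^\al q_\al^j}.
\end{equation}

\subsection{Poincar\'e polynomials}
Here $S$ is any finite reduced root system and $W$ is its Weyl group. For
$W$-invariant parameters $u_\beta$, $\beta\in S$, put
$W(u)=\sum_{w\in W}\prod_{\beta>0,\,w\beta<0}u_\beta$.
\smallskip

(E) Macdonald's identities \cite{M1} are
\begin{equation}\label{MAC}
W(u)=\sum_{\fC}\ \prod_{\beta<0\text{ on }\fC}
\frac{1-u_\beta e^\beta}{1-e^\beta}
=\prod_{\beta>0}\frac{1-u_\beta u^\beta}{1-u^\beta}.
\end{equation}
The sum is over the Weyl chambers $\fC$, the $e^\beta$ are formal exponentials,
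and $u^\beta=\prod u_{\beta_i}^{c_i}$ if $\beta=\sum c_i\beta_i$ in terms of
simple roots. Let $v$ and $v'$ be the parameters of the long and short roots
(only $v$ occurs in types $A,D$), and let
$[r]!=\prod_{i=1}^r(1+v+\dots+v^{i-1})$. Then $W(u)$ equals
\begin{equation}\label{ABD}
[r]!\,,\qquad [r]!\prod_{i=0}^{r-1}(1+v^iv'),\qquad
[r]!\prod_{i=1}^{r-1}(1+v^i)
\end{equation}
in types $A_{r-1}$, $B_r$, $D_r$ respectively.

If $W'\subset W$ is parabolic, then $W'(u)$ divides $W(u)$. When there is only
one parameter, this holds for every reflection subgroup $W'$, because by
Chevalley's theorem the $W'$-invariant polynomials form a free graded module
over the $W$-invariant ones.

(F) Let $\partial_\beta=\beta^{-1}(1-s_\beta)$, acting on polynomials or power
series. The operator $g\mapsto\sum_{w\in W}w\bigl(g/\prod_{\beta>0}\beta\bigr)$
is a composition of operators $\partial_\beta$ \cite{De}.

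(G) Let $S$ be irreducible and let $y$ be a real vector. Up to the action of
$W$, the system $\{\beta\in S\mid(\beta,y)\in\Z\}$ has a base that is a proper
subset of the set formed by the simple roots and the lowest root of $S$. (Move
$y$ into the closed fundamental alcove; see \cite{Bo}.)

\section{The radical}

For $\epsilon=0,1$, let $N_\epsilon$ be the number of $\al>0$ with
$t_\al^\epsilon\,t^\al\in q_\al^{-\N}$. Call $b\in B_-$ {\em deep} if all
$-(b,\al_i)$, $i>0$, exceed a sufficiently large constant depending on $t$.

\begin{proposition}\label{RAD}
(i) For deep $b$, the polynomial $E_b$ is regular at $t$, and
$$\Rad=0\iff E_b(x_0)\ne0\iff N_1=N_0.$$

(ii) If $\Rad=0$ at one point of a curve, then $\Rad=0$ at almost all of its
points.
\end{proposition}

\begin{proof}
If $x_c=x_b$, then $q^{c-b}=x_0/w_c(x_0)$, so $c-b$ lies in a finite set
independent of $b\in B_-$. For deep $b$ this forces $c\in B_-$, hence $w_c=1$
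and $c=b$. By (B), $E_b$ is regular at $t$ and spans its generalized
$Y$-eigenspace.

Replace every $t_\al$ by $zt_\al$ in (\ref{EVAL}). Each binomial has at most a
simple zero at $z=1$, so $E_b(x_0)$ has order $N_1-N_0$ there. This gives the
second equivalence.

If $E_b(x_0)=0$, then $\{f,E_b\}=f(x_b)E_b(x_0)=0$ for all $f$, so $\Rad\ne0$.
Conversely, let $0\ne f\in\Rad$. After multiplying by a monomial, all exponents
of $f$ are deep. Let $b$ be a $\prec$-minimal one. By (B), the coefficient of
$X_b$ in $p(Y^{-1})f$ is $p(x_b)$ times that in $f$, for every $p\in\V$. So $f$
has a nonzero component along $E_b$. Hence $E_b\in\Rad$ and
$E_b(x_0)=\{1,E_b\}=0$.

For (ii), consider the countably many functions $E_b(x_0)$ with $b$ deep at the
given point. They are all regular and nonzero at almost all points of the curve,
and (i) applies there.
\end{proof}

\section{Curves of reducibility}\label{sec:CURVES}

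\begin{proposition}\label{CURVES}
(i) If $\V$ is reducible at $t^\circ$, then it is reducible at almost all points
of some curve through $t^\circ$.

(ii) If $\V$ is reducible at almost all points of a smooth curve, then it is
reducible at every point $t^\circ$ of this curve.
\end{proposition}

\begin{proof}
Let $\cO$ be the local ring of the torus of parameters at $t^\circ$. It is a
unique factorization domain. We consider $\V$, $\cH$ and its center $\cZ$ over
$\cO$.
\smallskip

{\em Step 1: blocks.}
By (A) and (B), $\cZ$ acts triangularly, and its diagonal character at $X_b$ is
given by the orbit $W(q^{b_-}x_0)$. At $t^\circ$ each orbit occurs for finitely
many $b$, since $q$ is not a root of unity. By the Chinese remainder theorem,
$\V$ is a direct sum of free $\cO$-modules of finite rank, indexed by maximal
ideals of $\cZ$. On any finite sum of them, the projections are given by
elements of $\cZ$.

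The anti-involution $\diamond$ of $\cH$ with $T_i^\diamond=T_i$ and
$\pi^\diamond=\pi^{-1}$ for $\pi\in\Pi$ preserves $\cZ$. The sum of the summands
indexed by $\mathfrak n$ and $\mathfrak n^\diamond$ will be called a {\em block}.
\smallskip

{\em Step 2: the form.}
Over the fraction field of $\cO$, the orbit $W(x_0)$ occurs only for $b=0$. So
the constants split off as an $\cH$-module. The projection $\ell$ onto them
vanishes on all blocks but one, so we can rescale it to make its values on $\V$
lie in $\cO$ and have no common factor. We have $\ell\circ T_i=t_i^{1/2}\ell$
and $\ell\circ\pi=\ell$, and (\ref{DL}) gives
$$(T_if)\,g-f\,(T_ig)=(T_i-t_i^{1/2})(f\cdot s_ig).$$
Hence $H^\diamond$ is adjoint to $H\in\cH$ for the symmetric form $\ell(fg)$,
and distinct blocks are orthogonal. Let $d_1,d_2,\ldots\in\cO$ be the Gram
determinants of the blocks.

These constructions involve countably many elements of $\cO$. They can therefore
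be specialized at $t^\circ$ and at almost all points $t$ of any curve through
$t^\circ$.
\smallskip

{\em Step 3: two implications.}
At such a point $t$ the following hold.

(a) If $\ell\ne0$ and some $d_j=0$, then $\V$ is reducible. Indeed, the kernel
of the form is a nonzero proper submodule.

(b) If all $d_j\neq0$, then $\V$ is irreducible. Indeed, a submodule $I$ is the
sum of its intersections with the blocks. If $I\ne\V$, some $g\ne0$ is therefore
orthogonal to $I$. Since $I$ is an ideal, $Ig$ lies in the kernel of the form,
which is zero. As $\V$ is a domain, $I=0$.
\smallskip

In case (i), some $d_j$ vanishes at $t^\circ$ by (b), hence on a curve through
$t^\circ$. The values of $\ell$ have no common factor, so $\ell\ne0$ at almost
all points of this curve, and (a) applies.

In case (ii), some $d_j$ vanishes on the curve by (b). Restrict $\ell$ to the
curve and divide it by a power of a local coordinate, so that it becomes regular
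and nonzero at $t^\circ$. The $j$th determinant is still identically zero, so the
argument of (a) applies at $t^\circ$.
\end{proof}

\section{Submodules and alcoves}

\subsection{Local ideals}
Let $I\ne0$ be a submodule of $\V$ and let $x\in\T$. In this section, singular
and critical roots are taken at $x$. Regard each $b\in\R^n$ as the linear form
$(b,z)$, and embed $\V$ in $\cS=\C[[z_1,\dots,z_n]]$ by $X_b\mapsto X_b(x)e^b$.

Up to a unit of $\cS$, the binomial $1-t_\al X_{\tal}$ is $\al$ if $\tal$ is
critical and $1$ otherwise. If $\tal$ is singular, then $1-X_{\tal}$ is $\al$ up
to a unit, and $s_{\tal}$ acts as the linear reflection $s_\al$.

For an alcove $\fA=w(\fA_0)$, $w\in\widetilde W$, let $J_\fA\subset\cS$ be the
ideal generated by $w(I)$.

\begin{lemma}\label{LOCAL}
(i) $(\prod\al)\,J_{\fA'}\subset J_\fA$, where the product is over the critical
roots $\tal$ that are positive on $\fA$ and negative on $\fA'$.

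(ii) For every Weyl chamber $\fC$ we have $\prod\al\in J_\fA$, where the product
is over the critical roots $\tal$ with $\tal>0$ on $\fA$ and $\al<0$ on $\fC$.

(iii) If a singular root $\tal$ defines a wall of $\fA$ and $t_\al\ne1$, then
$\partial_\al(J_\fA)\subset J_\fA$.
\end{lemma}

\begin{proof}
The walls of $\fA=w(\fA_0)$ are given by the roots $\tal=w(\al_i)$, which are
positive on $\fA$. By (\ref{DL}), the ideal $w(I)$ is stable under
$$\frac{1-t_\al X_{\tal}}{1-X_{\tal}}\,(s_{\tal}-1).$$
This gives (iii), in view of the rule
$\partial_\al(gf)=\partial_\al(g)f+s_\al(g)\partial_\al(f)$. Multiplying by
$1-X_{\tal}$, we get $(1-t_\al X_{\tal})\,ws_i(I)\subset w(I)$. This is (i) for
adjacent alcoves, and the general case follows along a minimal gallery.

For (ii), take $0\ne f=\sum f_cX_c\in I$. For $b\in Q$,
$$b(f)(x)=\sum_c f_cX_c(x)\,q^{-(b,c)}.$$
The characters $b\mapsto q^{-(b,c)}$ of the semigroup $Q\cap\overline\fC$ are
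distinct, hence linearly independent. So this sum is nonzero for some $b$ as far
inside $\fC$ as we wish. For $\fA'=\fA_0+b$ we then have $J_{\fA'}=\cS$, and
each critical root has the same sign on $\fA'$ as its gradient has on $\fC$. Now
apply (i).
\end{proof}

\begin{corollary}\label{RELATION}
If $\V$ is reducible, then
\begin{equation}\label{REL}
t_\sht^{\,a}\,t_\lng^{\,b}\,q^{\,c}=1
\quad\text{for some integers } a,b\ge0,\ c>0.
\end{equation}
\end{corollary}

\begin{proof}
Let $x$ be a zero of a proper submodule $I\ne0$. Then $J_{\fA_0}\ne\cS$, so for
$\fA=\fA_0$ none of the products in Lemma \ref{LOCAL}(ii) is empty. Thus the
gradients of the positive critical roots do not lie in an open half-space. Some
nontrivial combination $\sum c_{\tal}\,\tal$ of these roots, with integers
$c_{\tal}\ge0$, is therefore a constant $c$. Evaluating on $\fA_0$ shows that
$c>0$. The identity $\prod(t_\al X_{\tal}(x))^{c_{\tal}}=1$ is (\ref{REL}).
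\end{proof}

\subsection{Three characters}
We call $t$ {\em admissible} if (\ref{REL}) holds and at least one of
$t_\sht,t_\lng$ has infinite order modulo $q^\Z$.

\begin{lemma}\label{CHAR}
For admissible $t$ there are homomorphisms of abstract groups
$\lambda:\C^*\to\R$ and $\chi,\psi:\C^*\to\C^*$ such that

(a) $\lambda(q)=1$ and $\lambda(t_\sht)=\lambda(t_\lng)<0$;

(b) $\ker\chi\cap\ker\psi=q^{\nu\Z}$, the values of $\psi$ are roots of unity,
and $\psi(t_\sht)=\psi(t_\lng)=1$;

(c) $\psi(q)=1$ (case I) or $\chi(q)=1$ (case II).
\end{lemma}

\begin{proof}
Put $\mathbf e(z)=\exp(2\pi\sqrt{-1}\,z)$ and write $q=\mathbf e(\tau)$,
$t_\sht=\mathbf e(\sigma)$, $t_\lng=\mathbf e(\sigma')$. Up to proportionality,
the only $\Q$-linear relation among $1,\tau,\sigma,\sigma'$ is the one expressing
$a\sigma+b\sigma'+c\tau\in\Z$. So there is a $\Q$-linear map $\C\to\R$ with
$1\mapsto0$, $\tau\mapsto1$ and $\sigma,\sigma'\mapsto-c/(a+b)$. It induces
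$\lambda$.

Choose a basis $\omega_1,\omega_2$ of the group $\Z+\Z\nu\tau$ with
$\omega_1\in\Q(a\sigma+b\sigma')$, and write $\nu\tau=r_1\omega_1+r_2\omega_2$.
Since $\nu$ is $1$ or a prime, we can add a multiple of $\omega_1$ to $\omega_2$
so that $\nu$ divides $r_2$ or $r_1$. Choose a decomposition
$\C=U\oplus\Q\omega_2$ over $\Q$ with $\sigma,\sigma'\in U$; then
$\omega_1\in U$. For $z=z_1\omega_1+z_2\omega_2$ with $z_1\omega_1\in U$ and
$z_2\in\Q$, put
$$\chi(\mathbf e(z))=\mathbf e(z_1),\qquad \psi(\mathbf e(z))=\mathbf e(z_2).$$
These maps are well defined because $1\in\Z\omega_1+\Z\omega_2$, and they
satisfy (b) and (c).
\end{proof}

Let $m_\al$ and $m'_\al$ be the orders of $\chi(q_\al)$ and $\psi(q_\al)$. Both
are $1$ for long $\al$. For short $\al$, the pair $(m_\al,m'_\al)$ is $(\nu,1)$
in case I and $(1,\nu)$ in case II. Hence each of the sets $\{m_\al\al\}$ and
$\{m'_\al\al\}$ is one of the root systems $R$, $\nu R^\vee$. By (b) and (c),
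\begin{equation}\label{TEST}
z\in q_\al^{\Z}\iff \chi(z)^{m_\al}=1\ \text{ and }\ \psi(z)^{m'_\al}=1.
\end{equation}
We evaluate all Poincar\'e polynomials at $u_\al=\chi(t_\al)^{m_\al}$.

\subsection{Key Lemma}

\begin{keylemma}\label{KEY}
Let $t$ be admissible.

(i) If $\Rad=0$, then $W(u)\ne0$.

(ii) If a submodule $I\neq0$ vanishes at $x\in\T$, then $W'(u)=0$ for the Weyl
group $W'$ of the root system
$$R'=\{\al\in R\mid\psi(X_\al(x))^{m'_\al}=1\}.$$
\end{keylemma}

\begin{proof}
(i) The product formula (\ref{MAC}) for the system $\{m_\al\al\}$ reads
$$W(u)=\prod_{\al>0}\frac{1-\chi(t_\al t^\al)^{m_\al}}{1-\chi(t^\al)^{m_\al}},$$
where we replace each $\chi(t_\al)$ by $z\chi(t_\al)$ and let $z\to1$. By
(\ref{TEST}), the factor $1-\chi(t_\al^\epsilon t^\al)^{m_\al}$ vanishes at $z=1$
exactly when $t_\al^\epsilon t^\al\in q_\al^\Z$, and then the zero is simple.
Applying $\lambda$ shows that the exponent of $q_\al$ is negative in that case.
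So the product has order $N_1-N_0$ at $z=1$, which is $0$ by
Proposition \ref{RAD}.
\smallskip

(ii) Let $R^0$ and $R^1$ be the sets of gradients of the singular and critical
roots. The first is a root system; let $W^0$ be its Weyl group. For $i=0,1$ and a
chamber $\fC$, let $\Delta^i_\fC$ be the product of those $\al\in R^i$ that are
negative on $\fC$.

Define $p\in\R^n$ by $(b,p)=\lambda(X_b(x))$, so that
$\tal(p)=\lambda(X_{\tal}(x))$. Singular roots vanish at $p$, and critical roots
are positive at $p$. Consider the alcoves on which all critical roots are
positive. They include all alcoves whose closure contains $p$, so every singular
root defines a wall of one of them. By Lemma \ref{LOCAL}(i), they all have the
same ideal $J$, and $J\subset J_{\fA_0}\ne\cS$. Also $t_\al\ne1$, since
$\lambda(t_\al)<0$. Parts (ii) and (iii) of that lemma give
\begin{equation}\label{JPROP}
\Delta^1_\fC\in J\ \text{ for all }\fC,\qquad
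\partial_\al(J)\subset J\ \text{ for all }\al\in R^0.
\end{equation}

Put $y_\al=\chi(X_\al(x))^{m_\al}$. By (\ref{TEST}),
$$R^0=\{\al\in R'\mid y_\al=1\},\qquad R^1=\{\al\in R'\mid u_\al y_\al=1\}.$$
Apply the first formula (\ref{MAC}) to the system $\{m_\al\al\mid\al\in R'\}$,
with $\chi(X_\beta(x))e^\beta\in\cS$ in place of $e^\beta$:
$$W'(u)=\sum_\fC F_\fC,\qquad
F_\fC=\prod_{\al\in R',\ \al<0\text{ on }\fC}
\frac{1-u_\al y_\al e^{m_\al\al}}{1-y_\al e^{m_\al\al}}.$$
Here $\fC$ runs over the chambers of $R'$. Each of them contains a chamber of
$R$, so (\ref{JPROP}) holds for them too. Up to a unit of $\cS$, the term $F_\fC$
equals $\Delta^1_\fC/\Delta^0_\fC$. Hence $F_\fC=g/\Delta^0_\fC$ with $g\in J$.

The map $m_\al\al\mapsto y_\al$ extends to a character of the root lattice of
$\{m_\al\al\}$, and $y_\al=1$ for $\al\in R^0$. So $y_{w\al}=y_\al$ and
$F_{w\fC}=w(F_\fC)$ for $w\in W^0$. The $W^0$-orbit of $\fC$ thus contributes
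$\sum_{w\in W^0}w(g/\Delta^0_\fC)$ to the sum, and this belongs to $J$ by (F) and
(\ref{JPROP}). Therefore the constant $W'(u)$ lies in the proper ideal $J$, and
it is zero.
\end{proof}

\section{Irreducibility of $\V$}

\subsection{A semisimple case}
The next lemma will show that the exceptional cases occur.

\begin{lemma}\label{SEMI}
Suppose that $t^\al\notin q_\al^\Z$ and $t_\al t^\al\notin q_\al^\Z$ for all
$\al>0$, and that $t_\beta^{-1}t^\beta\in q_\beta^{-\N}$ for some root $\beta>0$.
Then $\Rad=0$, and $\V$ is $Y$-semisimple and reducible.
\end{lemma}

\begin{proof}
Here $N_0=N_1=0$, so $\Rad=0$. The hypotheses say that at $x_0$ there are no
singular roots, all critical roots have positive gradients, and some critical
root $[\beta,-\nu_\beta j]$, $j>0$, is negative.

Let $\delta_y$ be the evaluation at $y\in\widehat W(x_0)$. No root is singular at
$y$, so (\ref{DL}) shows that $\delta_y\circ T_i$ is a combination of $\delta_y$
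and $\delta_{s_iy}$. The coefficient of $\delta_{s_iy}$ is nonzero exactly when
$\al_i$ is not critical at $y$; we then call the move $y\to s_iy$ {\em allowed}.
Thus the $\delta_y$ span a right $\HH$-module on which the $X_b$ act diagonally.
By (C), the map $f\mapsto\{f,\cdot\}$ identifies $\V$ with $\delta_{x_0}\HH$ and
turns $H$ into $\phi(H)$. Hence $\V$ is $Y$-semisimple.

Let $h(y)$ be the number of positive roots that are critical at $y$. It is
$\Pi$-invariant. It does not decrease under allowed moves, since $s_i$ permutes
the positive roots other than $\al_i$. So the $\delta_y$ with $h(y)>h(x_0)$ span
a submodule that does not contain $\delta_{x_0}$. It remains to find one such
$\delta_y$ in $\delta_{x_0}\HH$.

Take a reduced product $w=s_{i_1}\cdots s_{i_l}$ with $w(\fA_0)$ far inside the
dominant chamber. The roots $s_{i_1}\cdots s_{i_{r-1}}(\al_{i_r})$ are positive
on $\fA_0$ and negative on $w(\fA_0)$. They have negative gradients, so they are
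not critical at $x_0$. Hence $y=w^{-1}(x_0)$ is reached from $x_0$ by allowed
moves, and $\delta_y\in\delta_{x_0}\HH$. All roots critical at $x_0$ are positive
on $w(\fA_0)$, while one of them is negative on $\fA_0$. So $h(y)>h(x_0)$.
\end{proof}

\subsection{Main Theorem}
For non-simply-laced $R$, we say that $t$ belongs to {\em list I} or to
{\em list II} if one of the monomials $M$ in the corresponding row below
satisfies the condition in that row:
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c|l}
 & B_n & C_n & F_4 & G_2 & \text{condition}\\ \hline
\mathrm{I} & t_\lng^{\,g} & & t_\lng^2,\ \ t_\lng^3t_\sht^2 & t_\lng &
M\in q^{-\N}\setminus q^{-\nu\N}\\
\mathrm{II} & & t_\sht^{\,g} & t_\sht^2,\ \ t_\lng t_\sht^3 & t_\sht &
M\in\zeta q^{-\N},\ \ \zeta^\nu=1\ne\zeta
\end{array}
$$
Here $n/2<g<n$. For $0<g'<g$ we also require $t_\lng^{\,g'}\notin q^\Z$ in type
$B_n$ and $t_\sht^{\,g'}\notin\pm q^\Z$ in type $C_n$.

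A point of list I (respectively, II) is {\em generic} if $t_\sht$ (respectively,
$t_\lng$) has infinite order modulo $q^\Z$. Each list is a countable union of
smooth curves, and almost all points of each curve are generic.

\begin{maintheorem}\label{MAIN}
Assume that $q$ is not a root of unity.

(i) If $\Rad=0$ and $\V$ is reducible, then $R$ is not simply-laced and $t$
belongs to list I or list II.

(ii) The module $\V$ is reducible at every point of these lists. At their generic
points, $\Rad=0$ and $\V$ is $Y$-semisimple.

(iii) Write $t_\al=q_\al^{k_\al}$, and suppose that $t_\sht^at_\lng^bq^c=1$
implies $ak_\sht+b\nu k_\lng+c=0$ for integers $a,b,c$. Then list II does not
occur, and list I takes the following form, where $s\in\N$:
\begin{align*}
B_n:\quad & k_\lng=-s/(2g),\quad (s,2g)=1,\quad n/2<g<n;\\
F_4:\quad & 4k_\lng=-s\ \text{ or }\ 6k_\lng+2k_\sht=-s,\quad (s,2)=1;\\
G_2:\quad & k_\lng=-s/3,\quad (s,3)=1.
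\end{align*}
\end{maintheorem}

\begin{proof}
{\em Step 1: reduction of (i) to admissible $t$.}
By Propositions \ref{CURVES}(i) and \ref{RAD}(ii), there is a curve through the
given point such that $\V$ is reducible and $\Rad=0$ at almost all of its points.
Only countably many $t$ have both components of finite order modulo $q^\Z$. So
almost all points of the curve are also admissible, by Corollary \ref{RELATION}.
Suppose that these points belong to the lists. Then one of the countably many
curves in the lists contains infinitely many of them, and hence contains the
whole curve. We may therefore assume that $t$ is admissible.
\smallskip

{\em Step 2: the completed diagram.}
By the Key Lemma, $W'(u)=0\ne W(u)$. By (E), $R$ is not simply-laced. Let
$S=\{m'_\al\al\}$, and let $v,v'$ be the values of $u_\al$ on the long and short
roots of $S$. Thus
\begin{align*}
S&=R, & v&=\chi(t_\lng), & v'&=\chi(t_\sht^{\,\nu}) &&\text{in case I},\\
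S&=\nu R^\vee, & v&=\chi(t_\sht), & v'&=\chi(t_\lng) &&\text{in case II}.
\end{align*}
By (G), the group $W'$ is given by a proper subdiagram of the completed Dynkin
diagram of $S$. The Poincar\'e polynomial of one of its connected components must
vanish at $u$. Subdiagrams of the ordinary diagram of $S$ have nonzero
Poincar\'e polynomials, since these divide $W(u)$. Up to isomorphism preserving
root lengths, the other connected proper subdiagrams are as follows. The last
column lists the factors from (\ref{ABD}) that are not already known to be
nonzero.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
S & \text{subdiagrams} & \text{factors}\\ \hline
B_n & D_r\ \ (3\le r\le n) & 1+v^g\ \ (0<g<n)\\
C_n & \text{none} & \\
F_4 & A_3,\ B_4 & 1+v^2,\ \ 1+v^3v'\\
G_2 & A_2 & 1+v+v^2
\end{array}
$$
One of these factors vanishes. For $S=B_n$, take the least $g$ with $v^g=-1$.
Then $v$ has order $2g$, and $[n]!\ne0$ gives $2g>n$. Moreover $v^{2g'}\ne1$ for
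$0<g'<g$, which gives the required conditions on $g'$ because $\chi(q^2)=1$.

In every case $\chi(M)$ is a primitive $\nu$th root of unity, where $M$ is a
monomial from row I in case I and from row II in case II. Also $\psi(M)=1$. We
now use Lemma \ref{CHAR}(b). In case I, $\chi(q)$ has order $\nu$ and $\psi(q)=1$,
so $M\in q^\Z\setminus q^{\nu\Z}$. In case II, $M^\nu\in q^{\nu\Z}$ and
$M\notin q^\Z$, so $M\in\zeta q^\Z$ with $\zeta^\nu=1\ne\zeta$. The exponent of
$q$ is negative because $\lambda(M)<0$. This proves (i).
\smallskip

{\em Step 3: proof of (ii).}
By Proposition \ref{CURVES}(ii), it suffices to check the hypotheses of
Lemma \ref{SEMI} at generic points.

Let $M=t_\lng^{\,g}$ be from list I, where $g=2$ for $F_4$ and $g=1$ for $G_2$. As
$t_\sht$ is generic, $t^\al$ and $t_\al t^\al$ can lie in $q^\Z$ only if $\al$ is
a sum of long simple roots. They are then of the form $t_\lng^{\,i}$ with
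$0<i\le n,3,2$ for $B_n,F_4,G_2$ respectively. The order of $t_\lng$ modulo
$q^{\nu\Z}$ is $2g,4,3$ respectively, which is larger. For $\beta$, take the short
root that is the sum of the short simple root at the multiple bond and the $g$
nearest long simple roots. Then $t_\beta^{-1}t^\beta=M$.

For $M=t_\sht^{\,g}$ from list II, exchange long and short; the order of $t_\sht$
modulo $q^\Z$ is $2g,4,3$ for $C_n,F_4,G_2$. Now $\beta$ is the long simple root
at the multiple bond plus $\nu$ times the sum of the $g$ nearest short simple
roots. It is a long root, and $t_\beta^{-1}t^\beta=M^\nu\in q^{-\nu\N}$.

Two monomials for $F_4$ remain. Write $ij$ for $t_\lng^{\,i}t_\sht^{\,j}$. By the
tables of \cite{Bo}, the values of $t^\al$ for $\al>0$ are
\begin{align*}
\text{long }\al:\quad&10,\ 20,\ 12,\ 22,\ 32,\ 14,\ 24,\ 34,\ 36,\ 46,\ 56;\\
\text{short }\al:\quad&01,\ 02,\ 11,\ 12,\ 13,\ 21,\ 22,\ 23,\ 33,\ 34,\ 35.
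\end{align*}
For $M=t_\lng^3t_\sht^2$, the monomial $ij$ lies in $q^\Z$ only if
$(i,j)\in\Z(3,2)$, and in $q^{2\Z}$ only if $(i,j)\in\Z(6,4)$. For
$M=t_\lng t_\sht^3$, it lies in $q^\Z$ only if $(i,j)\in\Z(2,6)$. In both cases no
$t^\al$ or $t_\al t^\al$ lies in $q_\al^\Z$. For $\beta$, take the short root with
value $33$ in the first case and the long root with value $36$ in the second.
Then $t_\beta^{-1}t^\beta$ is $M$ and $M^2$ respectively.
\smallskip

{\em Step 4: proof of (iii).}
Write $M=q^\kappa$, where $\kappa$ is the corresponding combination of $k_\sht$
and $\nu k_\lng$. In both lists $M^\nu=q^{-\nu s}$ with $s\in\N$. The hypothesis
gives $\kappa=-s$, and so $M=q^{-s}$. This excludes list II and turns list I into
the condition $\kappa=-s$, $\nu\nmid s$. For $B_n$, we have
$t_\lng^{\,g'}\in q^\Z$ exactly when $g\mid sg'$, so the conditions on $g'$ say
that $(s,g)=1$.
\end{proof}

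\rmk
(i) Part (iii) of Main Theorem 12.7 in \cite{C4} allows the exponent $0$ in
list II, that is, $M=\zeta$. Lemma 12.2 there, from which that list is taken, does
not allow it. This value must be excluded: if $M=\zeta$ and $t_\lng$ is generic,
then (\ref{REL}) fails, so $\V$ is irreducible. Apart from this correction, our
lists are those of \cite{C4}.

(ii) The restriction $t_\al\ne\pm1$ made in the last section of \cite{C4} is not
needed. Together with Proposition \ref{RAD}, the theorem settles every $t$: the
module $\V$ is reducible if and only if $N_1\ne N_0$ or $t$ belongs to one of the
two lists.

\begin{thebibliography}{GKM}

\bibitem[Bo]{Bo} N.~Bourbaki, {\em Groupes et alg\`ebres de Lie}, Ch.~4--6,
Hermann, Paris, 1968.

\bibitem[C1]{C1} I.~Cherednik, {\em Nonsymmetric Macdonald polynomials},
Internat. Math. Res. Notices (1995), no.~10, 483--515.

\bibitem[C2]{C2} I.~Cherednik, {\em Double affine Hecke algebras}, London Math.
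Soc. Lecture Note Series 319, Cambridge University Press, 2005.

\bibitem[C3]{C3} I.~Cherednik, {\em Irreducibility of perfect representations of
double affine Hecke algebras}, arXiv:math/0406317.

\bibitem[C4]{C4} I.~Cherednik, {\em Non-semisimple Macdonald polynomials},
arXiv:0709.1742.

\bibitem[De]{De} M.~Demazure, {\em Invariants sym\'etriques entiers des groupes
de Weyl et torsion}, Invent. Math. 21 (1973), 287--301.

\bibitem[DJO]{DJO} C.~Dunkl, M.~de Jeu, E.~Opdam, {\em Singular polynomials for
finite reflection groups}, Trans. Amer. Math. Soc. 346 (1994), 237--256.

\bibitem[Et]{Et} P.~Etingof, {\em Reducibility of the polynomial representation
of the degenerate double affine Hecke algebra}, arXiv:0706.4308; appendix to
R.~Bezrukavnikov, P.~Etingof, Selecta Math. 14 (2009), 397--425.

\bibitem[FS]{FS} M.~Feigin, A.~Silantyev, {\em Generalized
Macdonald--Ruijsenaars systems}, arXiv:1102.3903.

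\bibitem[GKM]{GKM} M.~Goresky, R.~Kottwitz, R.~MacPherson, {\em Purity of
equivalued affine Springer fibers}, arXiv:math/0305141.

\bibitem[Ka]{Ka} M.~Kasatani, {\em Subrepresentations in the polynomial
representation of the double affine Hecke algebra of type $GL_n$ at
$t^{k+1}q^{r-1}=1$}, arXiv:math/0501272.

\bibitem[L]{L} G.~Lusztig, {\em Affine Hecke algebras and their graded version},
J. Amer. Math. Soc. 2 (1989), 599--635.

\bibitem[M1]{M1} I.~G.~Macdonald, {\em The Poincar\'e series of a Coxeter group},
Math. Ann. 199 (1972), 161--174.

\bibitem[M2]{M2} I.~G.~Macdonald, {\em Affine Hecke algebras and orthogonal
polynomials}, Cambridge Tracts in Math. 157, Cambridge University Press, 2003.

\bibitem[OY]{OY} A.~Oblomkov, Z.~Yun, {\em Geometric representations of graded
and rational Cherednik algebras}, arXiv:1407.5685.

\bibitem[VV]{VV} M.~Varagnolo, E.~Vasserot, {\em Finite dimensional
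representations of DAHA and affine Springer fibers: the spherical case},
arXiv:0705.2691.

\end{thebibliography}

\end{document}
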